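# Universal Optimality of the Gumbel-max Watermark: Detectable Information, Sample Complexity and Adaptive Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many unbiased watermarks have been proposed for large language models (LLMs), and it is natural to expect that different models call for different watermarks. We show that, up to a universal constant factor, they do not. We introduce an explicit functional $I$ of the token probabilities of a text, which measures the evidence available to a verifier who does not know the model. For every LLM, a tuning-free rule detects the Gumbel-max watermark at level $\alpha$ once $I\gtrsim\log(1/\alpha)+\sqrt{\log(1/\alpha)\log n}$, where $n$ is the text length. Neither term can be improved by any unbiased autoregressive watermark, even one with memory and an arbitrary key. For each model with independent, randomly labeled next-token distributions, we determine the optimal number of tokens up to a universal constant, whenever the Type I error is at most the Type II error. The Gumbel-max watermark attains this number. For heavily diluted text, its error exponent is asymptotically within a factor of 4 of the best possible, and 4 is sharp. The inverse transform watermark, in contrast, can be worse by an unbounded factor.

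## 1 Introduction

A watermark couples the tokens sampled by an LLM to a secret key, so that a verifier holding the key can test whether a text came from the model. Let $\mathcal W$ be a vocabulary of size $m\ge2$. Let $\boldsymbol P_t$ be the next-token prediction (NTP) distribution at step $t$, and let $w_t$ be the sampled token. A watermark is *unbiased* if it leaves the law of the text unchanged. Examples include the Gumbel-max watermark [1], the inverse transform watermark [12], tournament sampling [6] and designs based on optimal transport [16, 20]. The verifier sees the tokens and the key but not the $\boldsymbol P_t$.

Li, Ruan, Wang, Long and Su [14] found optimal score functions once a watermark, a pivotal statistic and a class of NTP distributions have been fixed. They asked how to choose the class, how to choose the pivot, and how to compare different watermarks. These are parts of one question: *how much evidence can a text carry, and is there a single watermark that extracts it from every model?*

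**Hidden coins.** Entropy is not the answer. Suppose that $k$ of $n$ tokens are fair coin flips and the others are deterministic. A verifier who knows where the coins are can collect $k$ bits of evidence. A verifier who does not must find a shift of size $k$ in noise of size $\sqrt n$, and collects about $k^2/n$.

**Detectable information.** The same discount turns out to apply separately at every scale of probability. Put

$$Q_t=P_{t,w_t},\qquad A_j=\#\{t\le n:Q_t\le2^{-j}\}.$$

The surprisal of the text in bits, rounded down token by token, is $\sum_{j\ge1}A_j$. We define its *detectable information* by

$$I=\sum_{j\ge1}A_j\min\Big\{1,\frac{2^jA_j}{n}\Big\}.\tag{1}$$

### 1.1 This Paper

Let $\alpha$ and $\beta$ be the Type I and Type II errors, and write $a=\log(1/\alpha)$ and $b=\log(1/\beta)$. Throughout, $c$ and $C$ are positive universal constants that may change from line to line.

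**A guarantee for every text.** In Section 3 we construct a rule for the Gumbel-max watermark that has no tuning parameter. For every LLM, and conditionally on the generated text, it succeeds with probability $1-\alpha$ once $I\ge C(a+\sqrt{a\log n})$.

**A converse for every watermark.** In Section 4 we show that no unbiased autoregressive watermark can be detected reliably on texts with $I\le ca$, when the NTP distributions are independent and randomly labeled. The watermark and the detector may both be tailored to the law of these distributions. If the detector must work for all such laws, the term $\sqrt{a\log n}$ is necessary too.

**Universal optimality.** For each such law and all $\alpha\le\beta\le1/4$, we obtain the optimal sample complexity up to a universal constant. The Gumbel-max watermark attains it with its usual scalar pivot. In Section 5 we find the sharp constant for diluted text, and show that the inverse transform watermark is not universally optimal.

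### 1.2 Related Work

The closest work is that of Lattimore [13]. He proposed a truncated power-law score for the Gumbel-max watermark and proved it optimal up to logarithmic factors. His lower bound treats $\alpha=\beta$ and watermarks that use a fresh key at each step and have no memory. We adopt his model of independent, permutation-invariant NTP distributions. The overlap estimate in Appendix C.1 also follows his argument.

We go beyond [13] in three ways. Our bounds have no logarithmic gap and cover all $\alpha\le\beta\le1/4$. Our converse allows memory and arbitrary keys. We also determine the loss that is unavoidable when the model is unknown, which is a factor $1+\sqrt{\log n/a}$.

The limits in [9, 10] concern couplings of the whole text with the key, and are governed by the probability of the text. The constraint that the sampler sees one NTP distribution at a time is that of a channel with causal state information [18], a view taken for multi-bit watermarks in [8]. Token-level couplings are optimized in [20]. Adaptive detectors for a fixed watermark are studied in [3, 15, 19]. The pivot can lose substantial information when the goal is to estimate a watermark proportion [4]. Our results show that for detection it loses only a constant factor.

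Multiscale chi-squared tests and second-moment bounds with random supports are classical [2, 11], and a $\sqrt{\log}$ rate is known for Gaussian testing over monotone cones [21]. The shape of our sample complexity formula parallels that for simple hypotheses [17]. Our main new tool is a collision inequality that holds for every sampler and multiplies across steps.

## 2 A Framework for Comparing Watermarks

### 2.1 Working Hypotheses

An LLM computes $\boldsymbol P_t$ from a prompt and from $w_{1:(t-1)}$. As in [14], we treat pseudorandomness as true randomness.

**Working Hypothesis 2.1 (Ideal key).** The key $\zeta$ is a random element independent of the prompt and of any human-written text.

**Working Hypothesis 2.2 (Unbiased autoregressive sampling).** The tokens are $w_t=\mathcal S_t(\zeta,\boldsymbol P_1,\dots,\boldsymbol P_t)$ for measurable decoders $\mathcal S_t$. For every fixed sequence $\boldsymbol P_1,\dots,\boldsymbol P_n$, the tokens are independent with $w_t\sim\boldsymbol P_t$.

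We call any such scheme a *watermark*. It may hash earlier tokens, keep an internal state, or use the same part of the key at many steps. Private coins can be included in $\zeta$. A detector $T(\zeta,w_{1:n})\in\{0,1\}$ has *level* $\alpha$ if $\mathbb P(T(\zeta,v)=1)\le\alpha$ for every fixed text $v\in\mathcal W^n$.

### 2.2 Model-Dependent Efficiency

A lower bound must express the verifier's ignorance of the model. Let $\nu$ be a law on NTP distributions that is invariant under permutations of $\mathcal W$. In the *symmetric model* $\nu$, the $\boldsymbol P_t$ are i.i.d. from $\nu$ and independent of $\zeta$. Any LLM gives rise to such a model by pooling its NTP distributions and relabeling the tokens at random. Every watermark then has two properties:

* **(A)** Given $\zeta$ and $(\boldsymbol P_s,w_s)_{s<t}$, the law of $\boldsymbol P_t$ is $\nu$.
* **(B)** The pairs $(\boldsymbol P_t,w_t)$ are i.i.d., and $w_t\sim\boldsymbol P_t$ given $\boldsymbol P_t$.

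The *level* of a probability $q\in(0,1]$ is $\ell(q)=\lfloor\log_2(1/q)\rfloor$. For a random variable $Q\in(0,1]$ and $j\ge1$, define

$$p_j=\mathbb P(Q\le2^{-j}),\qquad\tau_j=\min\{1,2^jp_j\},\qquad\sigma(q)=\sum_{j=1}^{\ell(q)}\tau_j,$$

$$D=\sum_{j\ge1}2^{-j}\tau_j^2,\qquad\Lambda(\lambda)=-\log\mathbb E\,\mathrm e^{-\lambda\sigma(Q)}.$$

We use these quantities for two laws. In a symmetric model, $Q$ has the law of $Q_1$, and we call $\Lambda$ the *efficiency* of the model. For a given text, $Q$ has the empirical law of $Q_1,\dots,Q_n$, and then $\sum_t\sigma(Q_t)=I$.

**Lemma 2.1.** *For every law of $Q$ and all $s,\lambda\in[0,1]$:*

1. *$\tau_{j+1}\le2\tau_j$ and $D\le\mathbb E\sigma(Q)$.*
2. *$\Lambda(\lambda)\ge\lambda D/8$ and $\Lambda(s\lambda)\ge s\Lambda(\lambda)$.*
3. *If $Q_1,\dots,Q_n$ are i.i.d. copies of $Q$ and $I$ is given by (1), then $\sum_t\sigma(Q_t)\le I+nD$ and $\mathbb E\,\mathrm e^{-\lambda I}\le\mathrm e^{-n\Lambda(\lambda)/32}$.*

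The proof is in Appendix A.

## 3 Detection of the Gumbel-max Watermark

The key consists of i.i.d. uniform variables $U_{t,w}$. The decoder selects $w_t=\arg\max_w(\log U_{t,w})/P_{t,w}$, and the pivot is $Y_t=U_{t,w_t}$. For a fixed text the pivots are i.i.d. uniform. We write $\mathbb P_0$ and $\mathbb E_0$ for this null law.

Under the watermark, given the past and $\boldsymbol P_t$,

$$\mathbb P(w_t=w,\,Y_t\le r)=\int_0^ru^{1/P_{t,w}-1}\,\mathrm du=P_{t,w}\,r^{1/P_{t,w}};$$

see [7, 14]. Later NTP distributions depend on this step only through $w_t$. Hence, given the prompt and the entire text,

$$Y_1,\dots,Y_n\text{ are independent, with }\mathbb P(Y_t\le r)=r^{1/Q_t}.\tag{2}$$

The null law is the case $Q_t\equiv1$.

### 3.1 Main Results

**A tuning-free rule.** Let $K_t=\lfloor\log_2(1/(1-Y_t))\rfloor$, $F_j=\#\{t:K_t\ge j\}$ and $R=1+\max_tK_t$. Under the null, $F_j$ keeps about half of $F_{j-1}$. We add up the excesses:

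$$V=\sum_{j=1}^R\Big((Z_j)_+^2-\frac12\Big),\qquad Z_j=\frac{2F_j-F_{j-1}}{\sqrt{F_{j-1}}}.$$

Let $\gamma$ be the smallest number with $\mathbb P_0(V>\gamma)\le\alpha$. It depends only on $n$ and $\alpha$. The rule $T^{\rm ad}=\mathbf 1\{V>\gamma\}$ has level $\alpha$.

**Theorem 3.1.** *Let $n\ge2$ and $\alpha\le1/2$. For every LLM, every prompt and every generated text with $I\ge C(a+\sqrt{a\log n})$,*

$$\mathbb P(T^{\rm ad}=0\mid\text{prompt, text})\le\exp\Big(-c\min\Big\{I,\frac{I^2}{\log n}\Big\}\Big)\le\alpha.$$

**A score for a given model.** When the law of $Q$ is known, a sum-based rule of the kind studied in [14] suffices. We say that a pivot *enters round $j$* if $K\ge j-1$. In that case we set $X_j=1$ if $K\ge j$ and $X_j=-1$ otherwise. Fix $\eta=2^{-10}$ and define

$$h(Y)=\sum_{j=1}^{K+1}\Big(\theta_jX_j-\frac{\theta_j^2}2\Big),\qquad\theta_j=\frac{\eta\tau_j}6.\tag{3}$$

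**Proposition 3.1.** *We have $\mathbb E_0\,\mathrm e^{h(Y)}\le1$. If $\mathbb P(Y\le r\mid Q)=r^{1/Q}$, then $\mathbb E\,\mathrm e^{-\lambda h(Y)}\le\mathrm e^{-c\Lambda(\lambda)}$ for all $\lambda\in[0,1]$.*

### 3.2 Proof of Theorem 3.1

Suppose $\mathbb P(Y\le r)=r^{1/q}$. Then $\mathbb P(K\ge j)=\varphi(2^{-j})$, where $\varphi(u)=1-(1-u)^{1/q}$. This function is concave, vanishes at zero, and satisfies

$$1-\mathrm e^{-u/q}\le\varphi(u)\le\min\{1,u/q\}.\tag{4}$$

Since $1-\mathrm e^{-1}\ge5/8$, it follows that

$$\mathbb E[X_j\mid K\ge j-1]=\frac{2\varphi(2^{-j})}{\varphi(2^{1-j})}-1\ge\frac14\,\mathbf 1\{q\le2^{-j}\}.\tag{5}$$

Thus every sign has nonnegative drift, and a token of level $k$ has constant drift for $k$ rounds. We need one lemma about a single round and one about a single token. Both are proved in Appendix B.

**Lemma 3.1 (One round).** *Let $Z$ be $F^{-1/2}$ times a sum of $F$ independent signs with nonnegative means, of which $B$ have mean at least $1/4$. For $0\le\lambda\le1/8$,*

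$$\mathbb E\,\mathrm e^{-\lambda(Z_+^2-1/2)}\le\exp\Big(-\frac{\lambda B^2}{32F}+28\lambda^2\Big).$$

*If all the means are zero, then also $\mathbb E\,\mathrm e^{\lambda(Z_+^2-1/2)}\le\mathrm e^{\lambda^2}$.*

**Lemma 3.2 (One token).** *Let $\tau,\sigma,D$ come from any law. Let $\mathbb P(Y\le r)=r^{1/q}$, and put*

$$W=\sum_{j=1}^{K+1}\big(\tau_j\mathbf 1\{q\le2^{-j}\}-\eta\tau_j^2\big).$$

*Then $\mathbb E\,\mathrm e^{-sW}\le\exp(-s\sigma(q)/4+sD/64)$ for $s\in[0,1]$.*

*Proof of Theorem 3.1.* Condition on the prompt and the text, so that (2) holds. Let $\tau,\sigma,D$ come from the empirical law of the $Q_t$, and put $d=7\log_2n$.

*The number of rounds.* Let $k=\max_t\ell(Q_t)$. Each $j$ with $\log_2n\le j\le k$ contributes at least 1 to (1), so $k\le I+\log_2n$. By (4), $\mathbb P(R>y)\le n2^{k+2-y}$ for real $y\ge0$. So $R$ is stochastically at most $2\log_2n+I+2$ plus an exponential variable of rate $\log2$. Therefore

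$$\mathbb E\,\mathrm e^{xR}\le\mathrm e^{x(I+d)}\qquad(0\le x\le1/4).\tag{6}$$

*The threshold.* Reveal the rounds one at a time. Given the earlier rounds, $Z_j$ has the form in Lemma 3.1. Under the null, that lemma yields a nonnegative supermartingale, and Fatou's lemma gives $\mathbb E_0\,\mathrm e^{\lambda V-\lambda^2R}\le1$ for $\lambda\le1/8$. By Cauchy–Schwarz and (6) with $I=0$, we get $\mathbb E_0\,\mathrm e^{\lambda V/2}\le\mathrm e^{\lambda^2d/2}$. Markov's inequality with $\lambda=\min\{1/8,\sqrt{a/d}\}$ gives

$$\gamma\le16a+3\sqrt{ad}.\tag{7}$$

*The signal.* Let $B_j$ count the tokens with $Q_t\le2^{-j}$ that enter round $j$, and put $\Gamma=\sum_{j\le R}B_j^2/(32F_{j-1})$. By (5) and Lemma 3.1, the same supermartingale argument gives

$$\mathbb E\exp(-\lambda V+\lambda\Gamma-28\lambda^2R)\le1.\tag{8}$$

Apply $B_j^2/F_{j-1}\ge2\theta B_j-\theta^2F_{j-1}$ with $\theta=2\eta\tau_j$, and sum over $j$. This gives $\Gamma\ge2^{-13}\sum_tW_t$, where the $W_t$ are independent and have the form in Lemma 3.2. We have $\sum_t\sigma(Q_t)=I$, and $nD\le I$ by Lemma 2.1(1). With $\kappa=2^{-16}$, Lemma 3.2 therefore gives

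$$\mathbb E\,\mathrm e^{-\lambda\Gamma}\le\mathrm e^{-\kappa\lambda I}.\tag{9}$$

Combine (6), (8) and (9) by Hölder's inequality. For $\lambda\le\kappa/56$,

$$\mathbb E\,\mathrm e^{-\lambda V/3}\le\exp\Big(\tfrac13\big[-\kappa\lambda I+28\lambda^2(I+d)\big]\Big)\le\exp\Big(\tfrac13\big[-\tfrac12\kappa\lambda I+28\lambda^2d\big]\Big).$$

For $C$ large, the hypothesis on $I$ and (7) give $\gamma\le\kappa I/4$. Taking $\lambda=\min\{\kappa/56,\kappa I/(224d)\}$ yields $\mathbb P(V\le\gamma)\le\mathrm e^{-\kappa\lambda I/24}$, which is the first claim. The second follows because $\min\{I,I^2/\log n\}\ge Ca$. ∎

### 3.3 Proof of Proposition 3.1

Under the null the signs are fair, and $\cosh\theta\le\mathrm e^{\theta^2/2}$ gives the first claim.

For the second, condition on $Q=q$ and let $\mu_j$ be the mean in (5). By Hoeffding's lemma, the sum

$$S=\sum_{j\le K+1}\big[-2\lambda\theta_j(X_j-\mu_j)-2\lambda^2\theta_j^2\big]$$

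satisfies $\mathbb E\,\mathrm e^S\le1$. By (5) and $\lambda\le1$,

$$-2\lambda h\le S-\lambda\sum_{j\le K+1}\Big(\frac{\theta_j}2\mathbf 1\{q\le2^{-j}\}-3\theta_j^2\Big)=S-sW,\qquad s=\frac{\lambda\eta}{12}.$$

Cauchy–Schwarz and Lemma 3.2 give $\mathbb E[\mathrm e^{-\lambda h}\mid Q=q]\le\exp(-s\sigma(q)/8+sD/128)$. Average over $Q$ and use Lemma 2.1(2) twice:

$$\log\mathbb E\,\mathrm e^{-\lambda h}\le-\Lambda(s/8)+\frac{sD}{128}\le-\frac12\Lambda(s/8)\le-\frac{\eta}{192}\Lambda(\lambda).\qquad∎$$

## 4 Limits of All Unbiased Watermarks

### 4.1 Main Results

The first result is the counterpart of Theorem 3.1.

**Theorem 4.1.** *For every symmetric model, every watermark and every detector $T$ of level $\alpha$,*

$$\mathbb P(T=1,\ I\le ca)\le\alpha^c.$$

By averaging, the bound also holds for mixtures of symmetric models. It also holds for at least one deterministic sequence of NTP distributions drawn from any given $\nu$.

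Let $n^\star(\nu,\alpha,\beta)$ be the least $n$ for which some watermark and some level-$\alpha$ detector have Type II error at most $\beta$ in the model $\nu$. Both may depend on $\nu,n,\alpha,\beta$. The following is our main theorem.

**Theorem 4.2 (Universal optimality).** *Let $\nu$ be a symmetric model that is not supported on point masses, and let $0<\alpha\le\beta\le1/4$. Put*

$$\bar n=1+\frac b{\Lambda(b/a)}.$$

*(a) We have $n^\star(\nu,\alpha,\beta)\ge c\,\bar n$.*

*(b) For the Gumbel-max watermark, the rule $\mathbf 1\{\sum_th(Y_t)\ge a\}$ with the score (3) has level $\alpha$. Its Type II error is at most $\beta$ for all $n\ge C\bar n$.*

*(c) The rule $T^{\rm ad}$ has Type II error at most $\beta$ whenever $n\ge C\bar n\,(1+\sqrt{\log n/a})$.*

Thus $n^\star\asymp\bar n$. Whatever a tailored watermark achieves with $n$ tokens, the Gumbel-max watermark achieves with $Cn$ tokens. When $\alpha\le1/n$, this holds for the single rule $T^{\rm ad}$, which knows nothing about the model.

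*Remark 4.1.* Some restriction on $\beta$ is necessary. For a fair coin, the decoder $w_t=\mathbf 1\{U_t>1/2\}$ admits Type II error zero once $n\ge\log_2(1/\alpha)$. Every level-$\alpha$ rule based on Gumbel-max pivots has positive Type II error. So the comparison fails as $\beta\to0$ with $\alpha$ fixed, which is the regime of [14]. Theorem 4.2 covers the regime in which a false accusation is the more serious error.

For $\alpha<n^{-1/2}$, the term $\sqrt{a\log n}$ in Theorem 3.1 is $O(a)$. In the remaining range, no watermark can avoid it.

**Theorem 4.3 (Price of adaptation).** *There is a universal $n_0$ such that the following holds for $n\ge n_0$ and $n^{-1/2}\le\alpha\le1/2$. For every watermark and every level-$\alpha$ detector $T$, there is a symmetric model in which*

$$\mathbb P\big(I\ge c\sqrt{a\log n}\big)\ge1-\frac1n\qquad\text{and}\qquad\mathbb P(T=1)\le2\alpha^{1/4}+\frac1n.$$

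### 4.2 The Collision Lemma

Once the key is fixed, a watermark is an arbitrary online rule for choosing tokens, and unbiasedness says nothing about it. We therefore prove an inequality for *all* online rules, in which each choice of an unlikely token is charged a price. Unbiasedness enters afterward, to determine the law of the total price.

For a symmetric model $\nu$, let

$$N_j=\mathbb E\,\#\{v\in\mathcal W:2^{-j-1}<P_v\le1/2\},\qquad j\ge0.$$

This is the mean number of tokens with level between 1 and $j$, and $N_0=0$. We write $\langle f,f'\rangle$ for the average of $ff'$ over a uniformly random token, or over a uniformly random text.

**Lemma 4.1 (Collision Lemma).** *Let $(\boldsymbol P,w)$ and $(\boldsymbol P',w')$ be independent pairs with $\boldsymbol P\sim\nu$ and $\boldsymbol P'\sim\nu'$, where $\nu$ and $\nu'$ are symmetric. The tokens may be chosen in any way such that $P_w>0$ and $P'_{w'}>0$. Then*

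$$m\,\mathbb E\big[\mathbf 1\{w=w'\}\,g_{\ell(P_w)}\,g'_{\ell(P'_{w'})}\big]\le1\tag{10}$$

*in each of the following cases:*

*(i) $\nu=\nu'$ and $g_j=g'_j=(1+N_j)^{-3}$.*

*(ii) $N_j,N'_j\le1/2$ for all $j$, with $g_j=1-2N'_j$ and $g'_j=1-2N_j$.*

*Proof.* The left side of (10) is $\langle L,L'\rangle$, where $L(v)=m\,\mathbb E[\mathbf 1\{w=v\}g_{\ell(P_w)}]$ and $L'$ is defined in the same way.

Let $v^*$ be the token with $P_{v^*}>1/2$ if there is one, and an independent uniform token otherwise. By symmetry, $v^*$ is uniform and independent of the multiset of entries of $\boldsymbol P$. For $j\ge1$, define the gain and the loss of a token $v$ by

$$x_j(v)=m\,\mathbb P(w=v,\ \ell(P_w)=j),\qquad y_j(v)=m\,\mathbb P(v^*=v,\ \ell(P_w)=j).$$

Both have average $\rho_j=\mathbb P(\ell(P_w)=j)$ over $v$. For every $v$ and $j$,

$$\sum_{i\le j}x_i(v)\le N_j,\qquad\sum_{i\le j}y_i(v)\le N_j.\tag{11}$$

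Indeed, the first sum is at most $m\,\mathbb P(2^{-j-1}<P_v\le1/2)=N_j$. The second is at most the probability that $\boldsymbol P$ has some entry in $(2^{-j-1},1/2]$.

Put $x=\sum_{j\ge1}g_jx_j$ and $y=\sum_{j\ge1}y_j\le1$. A token of level zero must be $v^*$, and $g_0=1$. Hence

$$L=1-y+x.$$

*Case (i).* We have $L^2\le(1-y)^2+2x+x^2$. Let $s_j=\sum_{i\le j}y_i$. By telescoping and (11),

$$(1-y)^2\le1-\frac{2y}{1+y}=1-\sum_j\frac{2y_j}{(1+s_{j-1})(1+s_j)}\le1-\sum_j\frac{2y_j}{(1+N_j)^2}.$$

Again by (11), $2x+x^2\le2\sum_jg_jx_j(1+N_j)=\sum_j2x_j/(1+N_j)^2$. Since $x_j$ and $y_j$ have the same average, $\langle L,L\rangle\le1$. The same holds for $L'$, and Cauchy–Schwarz gives (10).

*Case (ii).* We have $LL'\le1-y-y'+x+x'+yy'+xx'$. Split each product according to which level is larger. Then (11) gives

$$yy'+xx'\le\sum_j(x_j+y_j)N'_j+\sum_j(x'_j+y'_j)N_j.$$

Averaging over $v$,

$$\langle L,L'\rangle\le1+\sum_j\rho_j(g_j-1+2N'_j)+\sum_j\rho'_j(g'_j-1+2N_j)=1.\qquad∎$$

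The next lemma is where memory and arbitrary keys are handled.

**Lemma 4.2.** *Consider two processes with the same key that satisfy (A) for $\nu$ and $\nu'$, respectively. With weights as in either case of Lemma 4.1, put*

$$M(v)=m^n\,\mathbb E\Big[\mathbf 1\{w_{1:n}=v\}\prod_tg_{\ell(Q_t)}\ \Big|\ \zeta\Big],\qquad v\in\mathcal W^n,$$

*and define $M'$ likewise. Then $\langle M,M'\rangle\le1$ almost surely.*

*Proof.* Run the two processes independently given $\zeta$. Given $\zeta$ and both pasts, the next two pairs satisfy the hypotheses of Lemma 4.1. Hence

$$\prod_{s\le t}m\,\mathbf 1\{w_s=w'_s\}\,g_{\ell(Q_s)}\,g'_{\ell(Q'_s)}$$

is a supermartingale that starts at 1. Its conditional mean at $t=n$, given $\zeta$, is $\langle M,M'\rangle$. ∎

**Proposition 4.1.** *Under (A), every detector of level $\alpha$ satisfies*

$$\mathbb E\Big[T\exp\Big(-12\sum_t\sigma(Q_t)\Big)\Big]\le\sqrt\alpha.$$

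*Proof.* Use the weights of case (i). By Lemma 4.2, $\langle M,M\rangle\le1$, so

$$\mathbb E\Big[T\prod_tg_{\ell(Q_t)}\ \Big|\ \zeta\Big]=\langle T(\zeta,\cdot),M\rangle\le\langle T(\zeta,\cdot),1\rangle^{1/2}.$$

By Jensen's inequality, the right side has mean at most $\sqrt\alpha$.

It remains to show that $\log(1+N_k)\le4\sum_{j\le k}\tau_j$. A token of level $j$ has probability above $2^{-j-1}$, so $N_j-N_{j-1}\le u_j:=2^{j+1}p_j$. We have $u_1\le4$ and $u_j\le2u_{j-1}$. Therefore

$$\log\frac{1+u_1+\dots+u_j}{1+u_1+\dots+u_{j-1}}\le\min\{u_j,4\}\le4\tau_j.$$

Summing over $j\le k$ proves the claim. ∎

### 4.3 Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* Let $c=2^{-14}$ and $s=ca$. If $nD\ge512s$, then Lemma 2.1(2) and (3) give

$$\mathbb P(I\le s)\le\mathrm e^{s-nD/256}\le\mathrm e^{-s}=\alpha^c.$$

Otherwise, Lemma 2.1(3) shows that $\sum_t\sigma(Q_t)\le513s$ on the event $I\le s$. Proposition 4.1 then gives

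$$\mathbb P(T=1,\,I\le s)\le\sqrt\alpha\,\mathrm e^{6156s}\le\alpha^c.\qquad∎$$

*Proof of Theorem 4.2.* Put $\lambda=b/a\le1$.

(a) Suppose that $n$ tokens suffice, and let $\Sigma=\sum_t\sigma(Q_t)$. Proposition 4.1 gives $\mathbb P(T=1,\,\Sigma\le a/48)\le\alpha^{1/4}$. Hence $\mathbb P(\Sigma\le a/48)\le\beta+\beta^{1/4}$. By (B), $\Sigma$ is an i.i.d. sum, so

$$\mathrm e^{-n\Lambda(\lambda)}=\mathbb E\,\mathrm e^{-\lambda\Sigma}\le f(b):=1-\big(1-\mathrm e^{-b}-\mathrm e^{-b/4}\big)\big(1-\mathrm e^{-b/48}\big).$$

On $[\log4,\infty)$, the function $f$ is continuous, strictly below 1, and at most $3\mathrm e^{-b/48}$. Thus $f(b)\le\mathrm e^{-cb}$ there, and $n\ge cb/\Lambda(\lambda)$. Also $n\ge1$, because $\alpha+\beta<1$.

(b) By Proposition 3.1 and Markov's inequality, the level is at most $\mathrm e^{-a}$. The Type II error is at most $\mathrm e^{\lambda a-cn\Lambda(\lambda)}$. This is at most $\mathrm e^{-b}$ once $n\ge2b/(c\Lambda(\lambda))$.

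(c) Let $\bar a=a+\sqrt{a\log n}$. By Theorem 3.1, there is a universal $C_1$ such that the conditional Type II error is at most $\alpha^2$ when $I\ge C_1\bar a$. Apply Lemma 2.1(3) with parameter $b/\bar a$, and then Lemma 2.1(2):

$$\mathbb P(I<C_1\bar a)\le\exp\Big(C_1b-\frac n{32}\Lambda(b/\bar a)\Big)\le\exp\Big(C_1b-\frac{na}{32\bar a}\Lambda(\lambda)\Big).$$

This is at most $\beta^2$ once $n\ge C\bar n\,\bar a/a$. Finally, $\alpha^2+\beta^2\le\beta$. ∎

### 4.4 Proof of Theorem 4.3

We hide a constant amount of information at each of a random set of levels. Let $\mathcal J=\{2,\dots,\lfloor\frac12\log_2n\rfloor\}$, $J=|\mathcal J|$ and $\omega_j=2^{j/2}/(10\sqrt n)$. For large $n$, $\sum_{j\in\mathcal J}\omega_j\le1/4$.

For $E\subseteq\mathcal J$, define the model $\nu_E$ as follows. For each $j\in E$, with probability $\omega_j$, the NTP distribution is $(1-2^{-j},2^{-j})$ on a uniformly random ordered pair of distinct tokens. With the remaining probability it is a point mass at a uniform token. Then $N_j^E=\sum_{i\in E,\,i\le j}\omega_i\le1/4$.

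By (B), the number $n_j$ of tokens of level $j\in E$ is binomial with mean

$$\mu_j=n\omega_j2^{-j}=\frac{\sqrt n\,2^{-j/2}}{10}\ge\frac{n^{1/4}}{10}.$$

Let $\mathcal G_E$ be the event that $\mu_j/2\le n_j\le2\mu_j$ for all $j\in E$. By Chernoff's bound, it has probability at least $1-1/n$ for large $n$. On this event,

$$I\ge\sum_{j\in E}\min\Big\{\frac{\mu_j}2,\frac{2^j\mu_j^2}{4n}\Big\}=\frac{|E|}{400}.\tag{12}$$

Put $M_E(v)=m^n\,\mathbb P_E(w_{1:n}=v,\ \mathcal G_E\mid\zeta)$. Fix $E$ and $E'$, and use the weights of case (ii) of Lemma 4.1. Since $1-2N\ge\mathrm e^{-4N}$ for $N\le1/4$, on $\mathcal G_E$ we have

$$\prod_tg_{\ell(Q_t)}\ge\exp\Big(-8\sum_{j\in E}\mu_jN_j^{E'}\Big).$$

The same holds with $E$ and $E'$ exchanged. As $\mu_j\omega_i=2^{(i-j)/2}/100$, Lemma 4.2 gives

$$\langle M_E,M_{E'}\rangle\le\exp\Big(\sum_{j\in E}z_j\Big),\qquad z_j=0.16\sum_{i\in E'}2^{-|i-j|/2}.$$

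Because $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, we have $z_j\le1$ and $\sum_jz_j\le|E'|$.

Now let $E$ and $E'$ be independent, each containing every element of $\mathcal J$ independently with probability $r=\sqrt{a/(8J)}$. For large $n$ we have $r\le1/2$, since $a\le\frac12\log n$. Put $\bar M=\mathbb E_EM_E$. Using $\mathrm e^z-1\le2z$ on $[0,1]$ twice,

$$\langle\bar M,\bar M\rangle\le\mathbb E_{E'}\,\mathrm e^{2r|E'|}\le\mathrm e^{4r^2J}=\alpha^{-1/2}.$$

As in Proposition 4.1, Cauchy–Schwarz gives $\mathbb E_E\,\mathbb P_E(T=1,\,\mathcal G_E)\le\alpha^{1/4}$.

The mean size $rJ=\sqrt{aJ/8}$ tends to infinity with $n$. So $|E|\ge rJ/2$ with probability at least $1/2$ for large $n$. Hence some $E$ of at least this size has $\mathbb P_E(T=1,\,\mathcal G_E)\le2\alpha^{1/4}$. Together with (12), this proves the theorem. ∎

## 5 Comparison of Watermarks

**The constant for diluted text.** We have not optimized the constants in Theorem 4.2, and those given by the proof are large. When the signal is weak, the true constant can be found.

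Let $\nu_\varepsilon$ draw from $\nu$ with probability $\varepsilon$, and draw a point mass at a uniform token otherwise. Let $e^\star(\nu)$ be the supremum of the rates $r$ for which some sequence of watermarks and level-$\mathrm e^{-rn}$ detectors has Type II error tending to zero. Let $e^{\rm gum}(\nu)$ be the same supremum for rules based on Gumbel-max pivots.

**Theorem 5.1.** *For every symmetric model $\nu$ that is not supported on point masses,*

$$\limsup_{\varepsilon\to0}\frac{e^\star(\nu_\varepsilon)}{e^{\rm gum}(\nu_\varepsilon)}\le4.$$

*No smaller constant is valid for all $\nu$.*

**The inverse transform watermark.** Its key consists of independent uniform variables $U_t$ and uniform permutations $\pi_t$. The decoder orders the tokens by $\pi_t$ and returns the $U_t$-quantile of $\boldsymbol P_t$ [12].

**Proposition 5.1.** *Let $k\ge2$ be a power of two, and let $m$ be sufficiently large in terms of $k$. Let $\boldsymbol P_t$ be uniform on a random set of $k$ tokens with probability $1/k$, and a point mass at a uniform token otherwise. For $\alpha\le\beta=1/4$, the Gumbel-max watermark needs $O(ka)$ tokens. The inverse transform watermark needs at least $c\,k^{3/2}a$ tokens with any detector.*

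Both results are proved in Appendix C.

**Random edits.** Suppose that, after generation in a symmetric model, each token is independently replaced by a uniform token with probability $1-\varepsilon$. At a replaced position, redefine $\boldsymbol P_t$ as the point mass at the new token. The edited sequence satisfies (A) and (B) for $\nu_\varepsilon$, and its Gumbel-max pivots satisfy (2). The proof of Theorem 4.2 uses nothing else, so the theorem holds after editing with $\nu_\varepsilon$ in place of $\nu$.

For example, NTP distributions $(1-\Delta,\Delta)$ with $\Delta<1/2$ give $\Lambda(\lambda)\asymp\lambda\varepsilon^2\Delta$. The optimal sample complexity is then of order $a/(\varepsilon^2\Delta)$. With $\varepsilon=n^{-p}$ and $\Delta=n^{-q}$, this is the boundary $2p+q=1$ found in [15] for Gumbel-max pivots. No other watermark can move it.

## 6 Discussion

For $\alpha\le\beta\le1/4$, these results answer three questions of [14] up to universal constants. The Gumbel-max watermark is optimal in every symmetric model, and its scalar pivot suffices. No distribution class needs to be chosen, at a worst-case cost that Theorem 4.3 shows to be unavoidable. Other watermarks can still gain constant factors, or offer benefits such as diversity under a fixed key [16].

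Several limits of scope remain. Theorem 3.1 holds for every LLM, while the lower bounds are proved for symmetric models and their mixtures. A verifier with prior knowledge of the token probabilities can do better. The lower bounds also exclude samplers that query the model about future steps. We have assumed ideal keys, as obtained by hashing the full prefix, and we do not treat repeated contexts or adversarial edits. The construction in [5] shows that keys can also be made cryptographically undetectable, a property we have not studied. Finally, we have not evaluated $T^{\rm ad}$ numerically, and the best constant in Theorem 4.2 is open.

# Supplementary Material

## A Proof of Lemma 2.1

(1) The first claim holds because $p_j$ is nonincreasing. Since $2^{-j}\tau_j\le p_j$, we have $D\le\sum_jp_j\tau_j=\mathbb E\sigma(Q)$.

(2) For $y\in(0,1)$, let $i$ be the least index with $\tau_i>y$, if there is one. Then

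$$\sum_{j:\tau_j>y}2^{-j}\le2^{1-i}\le\frac{2p_i}y\le\frac2y\,\mathbb P(\sigma(Q)>y).$$

Multiply by $2y$ and integrate over $y$ to get $D\le4\,\mathbb E\min\{\sigma(Q),1\}$. Hence

$$\Lambda(\lambda)\ge1-\mathbb E\,\mathrm e^{-\lambda\sigma(Q)}\ge\frac\lambda2\,\mathbb E\min\{\sigma(Q),1\}\ge\frac{\lambda D}8.$$

The second claim holds because $\Lambda$ is concave and $\Lambda(0)=0$.

(3) For $\theta\in[0,1]$ we have

$$\theta A_j\le A_j\min\{1,2^jA_j/n\}+n2^{-j}\theta^2.$$

The first term suffices if $\theta\le2^jA_j/n$, and the second suffices otherwise. Taking $\theta=s\tau_j$ and summing over $j$ gives

$$I\ge s\sum_t\sigma(Q_t)-s^2nD.$$

The case $s=1$ is the first claim. With $s=1/16$, part (2) gives

$$\log\mathbb E\,\mathrm e^{-\lambda I}\le-n\Lambda(\lambda/16)+\frac{n\lambda D}{256}\le-\frac n2\Lambda(\lambda/16)\le-\frac n{32}\Lambda(\lambda).\qquad∎$$

## B Proofs for the Gumbel-max Watermark

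### B.1 Proof of Lemma 3.1

By monotonicity, we may assume that $B$ of the means equal $1/4$ and the rest are zero. Let $\mu=\mathbb EZ=B/(4\sqrt F)$, so that $\mu^2/2=B^2/(32F)$. By Hoeffding's lemma, $\mathbb E\,\mathrm e^{s(Z-\mu)}\le\mathrm e^{s^2/2}$ for all real $s$.

If $\mu^2\ge2$, then the inequality $Z_+^2\ge2\mu Z-\mu^2$ gives

$$\mathbb E\,\mathrm e^{-\lambda Z_+^2}\le\mathrm e^{-\lambda\mu^2+2\lambda^2\mu^2}\le\mathrm e^{-3\lambda\mu^2/4}\le\mathrm e^{-\lambda(1+\mu^2)/2}.$$

Suppose instead that $\mu^2<2$. The function $f(z)=z|z|$ satisfies $f(z+\delta)-f(z-\delta)\ge2\delta^2$ for $\delta>0$. So raising the mean of one sign from $0$ to $1/4$ raises $\mathbb Ef(Z)$ by at least $1/(4F)$. By symmetry, $\mathbb Ef(Z)=0$ when all means are zero. Hence $\mathbb Ef(Z)\ge B/(4F)$. Also $\mathbb EZ^2=1+\mu^2-B/(16F)$. Therefore

$$\mathbb EZ_+^2=\tfrac12\,\mathbb E[Z^2+f(Z)]\ge\tfrac12(1+\mu^2).$$

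Each centered sign has variance at most 1 and fourth moment at most 3. So $\mathbb E(Z-\mu)^4\le3$ and $\mathbb EZ^4\le8(\mu^4+3)\le56$. The bound $\mathrm e^{-u}\le1-u+u^2/2$ for $u\ge0$ now gives the first claim.

If all the means are zero, then $Z$ is symmetric and sub-Gaussian. For $\lambda\le1/8$,

$$\mathbb E\,\mathrm e^{\lambda Z_+^2}=\tfrac12\big(1+\mathbb E\,\mathrm e^{\lambda Z^2}\big)\le\tfrac12\big(1+(1-2\lambda)^{-1/2}\big)\le1+\tfrac\lambda2+\lambda^2.\qquad∎$$

### B.2 Proof of Lemma 3.2

By Jensen's inequality, it suffices to treat $s=1$. Let $k=\ell(q)$ and $\sigma=\sigma(q)$, and put

$$S_1=\sum_{j\le\min\{k,K+1\}}\tau_j,\qquad S_2=\sum_{k<j\le K+1}\tau_j^2.$$

Then $W\ge S_1/2-\eta S_2$.

*The first sum.* We have $\sigma-S_1=\sum_{K+2\le j\le k}\tau_j$. By (4), $\mathbb P(K<j-1)\le\exp(-2^{k-j+1})$. Telescoping the exponential gives

$$\mathbb E\,\mathrm e^{\sigma-S_1}\le1+\sum_{j\le k}(\mathrm e-1)\,\tau_j\exp\big(k-j-2^{k-j+1}\big)\le1+\frac\sigma4,$$

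since $(\mathrm e-1)\mathrm e^{-2}<1/4$. Hence $\mathbb E\,\mathrm e^{-S_1}\le\mathrm e^{-3\sigma/4}$.

*The second sum.* Put $x=2\eta$ and

$$G_j=\exp\Big(x\sum_{k<i\le j}\tau_i^2\Big),\qquad\Xi=\sum_{j>k}2^{k-j}(G_j-G_{j-1}),\qquad\Theta=\sum_{j>k}2^{k-j}\tau_j^2.$$

The series $\Xi$ converges because $\mathrm e^x<2$. By (4), $\mathbb P(K\ge j-1)\le2^{k+2-j}$, so $\mathbb E\,\mathrm e^{xS_2}\le1+4\Xi$. Next,

$$G_j-G_{j-1}\le2x\tau_j^2+2x(G_{j-1}-1),\qquad\sum_{j>k}2^{k-j}(G_{j-1}-1)=\Xi.$$

It follows that $\Xi\le2x\Theta+2x\Xi$, and so $\Xi\le4x\Theta$.

If $k=0$, then $\Theta=D$. If $k\ge1$, Lemma 2.1(1) gives

$$\Theta\le\sum_{i\ge1}\min\{2^{-i},2^i\tau_k^2\}\le4\tau_k\le4\sigma.$$

In both cases, $\mathbb E\,\mathrm e^{2\eta S_2}\le\exp(32\eta(D+4\sigma))$.

By Cauchy–Schwarz and $\eta=2^{-10}$,

$$\mathbb E\,\mathrm e^{-W}\le\exp\Big(-\frac{3\sigma}8+16\eta D+64\eta\sigma\Big)\le\exp\Big(-\frac\sigma4+\frac D{64}\Big).\qquad∎$$

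## C Proofs for the Comparison of Watermarks

### C.1 Proof of Theorem 5.1

For $p,p'\in[0,1]$, define

$$k(p,p')=\min\{p,p'\}-pp',\qquad\tilde k(p,p')=\frac{pp'(1-p)(1-p')}{p+p'-pp'},$$

with $\tilde k(0,0)=0$. For independent $\boldsymbol P,\boldsymbol P'\sim\nu$, put

$$\chi^\star=\mathbb E\sum_{v,v'}k(P_v,P'_{v'}),\qquad\tilde\chi=\mathbb E\sum_{v,v'}\tilde k(P_v,P'_{v'}).$$

*Any watermark.* In the model $\nu_\varepsilon$, let $q_t$ be the conditional law of $w_t$ given $\zeta$ and $\boldsymbol P_{1:(t-1)}$. Compare the watermarked text with a uniform text that is independent of the key. Data processing, and the fact that conditioning reduces entropy, give

$$(1-\beta)a-\log2\le n\log m-\mathrm{Ent}(w_{1:n}\mid\zeta)\le\sum_t\mathbb E\,D_{\rm KL}(q_t\,\|\,\mathrm{unif}).$$

The point masses force $mq_t(v)\ge1-\varepsilon$ for all $v$. For $u\ge1-\varepsilon$ we have $u\log u-u+1\le(u-1)^2/(2(1-\varepsilon))$. Hence

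$$D_{\rm KL}(q_t\,\|\,\mathrm{unif})\le\frac{m\sum_vq_t(v)^2-1}{2(1-\varepsilon)}.$$

Let $w'_t$ be the token decoded from the same key and past, with an independent copy $\boldsymbol P'_t$ in place of $\boldsymbol P_t$. By unbiasedness and symmetry,

$$m\,\mathbb E\sum_vq_t(v)^2=m\,\mathbb P(w_t=w'_t)\le m\,\mathbb E\sum_v\min\{P_{t,v},P'_{t,v}\}=1+\varepsilon^2\chi^\star.$$

The last step uses that $k$ vanishes when either argument is 0 or 1. Therefore

$$e^\star(\nu_\varepsilon)\le\frac{\varepsilon^2\chi^\star}{2(1-\varepsilon)}.$$

*The Gumbel-max watermark.* Under $\nu_\varepsilon$ the pivot has density $1+\varepsilon(f-1)$, where $f(r)=\mathbb E\sum_vr^{1/P_v-1}\le m$. Direct integration gives $\int_0^1f^2=1+\tilde\chi$. By Stein's lemma and a Taylor expansion, $e^{\rm gum}(\nu_\varepsilon)=(1+o(1))\,\varepsilon^2\tilde\chi/2$.

*The factor 4.* It suffices to show that $\sum_{v,v'}(4\tilde k-k)(P_v,P'_{v'})\ge0$ for fixed $\boldsymbol P,\boldsymbol P'$. For $0<p\le p'$,

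$$\tilde k=k\cdot\frac{(1-p)p'}{p+p'(1-p)}\ge k\cdot\frac{1-p}{2-p}.$$

If also $p\le1/2$, this yields

$$4\tilde k-k\ge k\Big(1-\frac{4p}3\Big)\ge\max\Big\{0,\ \min\{p,p'\}-\frac73pp'\Big\}.\tag{13}$$

So we are done unless the largest entries of $\boldsymbol P$ and $\boldsymbol P'$ are $1-\Delta$ and $1-\Delta'$ with $\Delta,\Delta'<1/2$. For that pair of entries,

$$k=\min\{\Delta,\Delta'\}-\Delta\Delta',\qquad\tilde k=\Delta\Delta'\,\frac{(1-\Delta)(1-\Delta')}{1-\Delta\Delta'}\ge\frac{\Delta\Delta'}3.$$

It contributes at least $\frac73\Delta\Delta'-\min\{\Delta,\Delta'\}$. By (13) and the subadditivity of $\min$ in each argument, the pairs that involve neither largest entry contribute at least $\min\{\Delta,\Delta'\}-\frac73\Delta\Delta'$. All other pairs contribute nonnegatively. Hence $\chi^\star\le4\tilde\chi$.

*Sharpness.* Take $m=2$ and NTP distributions $(1-\Delta,\Delta)$ in random order. Then $\tilde\chi=\Delta/2+O(\Delta^2)$. Consider the watermark that outputs 0 exactly when $U\le P_0$, with pivot $U$ if $w=0$ and $1-U$ if $w=1$. Under $\nu$ this pivot has density $\mathbf 1\{u\le\Delta\}+\mathbf 1\{u\le1-\Delta\}$, whose chi-squared divergence from uniform is $2\Delta$. By Stein's lemma, $e^\star(\nu_\varepsilon)\ge(1+o(1))\,\varepsilon^2\Delta$. The resulting ratio $2\Delta/\tilde\chi$ tends to 4 as $\Delta\to0$. ∎

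### C.2 Proof of Proposition 5.1

Here $\tau_j=2^j/k$ for $j\le\log_2k$, so $\sigma(1/k)\in[1,2)$. Thus $\Lambda(\lambda)\asymp\lambda/k$ on $[0,1]$, and Theorem 4.2(b) gives the first claim.

For the inverse transform watermark, the triples $(U_t,\pi_t,w_t)$ are i.i.d. Their likelihood ratio against a uniform token independent of the key is $1+(L-1)/k$, where $L$ is the likelihood ratio when $\boldsymbol P$ is uniform on a random $k$-set.

In that case, given $\pi$ and $\lceil kU\rceil=r$, the rank $\pi(w)$ is the $r$th smallest element of a random $k$-subset of $\{1,\dots,m\}$. It equals $i$ with probability

$$\binom{i-1}{r-1}\binom{m-i}{k-r}\Big/\binom mk.$$

As $m\to\infty$ with $i/m\to y$, this probability times $m$ converges uniformly to $k\,\mathbb P(\mathrm{Bin}(k-1,y)=r-1)$. The largest atom of this binomial law is at most $C(ky(1-y))^{-1/2}$. Therefore

$$\mathbb E_0L^2\longrightarrow k\int_0^1\sum_r\mathbb P\big(\mathrm{Bin}(k-1,y)=r-1\big)^2\,\mathrm dy\le C\sqrt k.$$

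For large $m$, the chi-squared divergence of one step is thus at most $Ck^{-3/2}$. By Cauchy–Schwarz, power $3/4$ at level $\alpha$ requires

$$(3/4)^2\le\alpha\exp\big(Cnk^{-3/2}\big).$$

Since $a\ge\log4$, this forces $n\ge c\,k^{3/2}a$. ∎
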